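\documentclass[pra,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Collective binding versus pairing in a spin-$\frac12$ Bose gas with spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the full many-body Hamiltonian of a three-dimensional two-component Bose gas whose spin-orbit coupling (SOC) produces a ring of minima. The inter-component attraction $g$ is weak, and the intra-component repulsion $U>g$ excludes a mean-field collapse. For a YZ SOC of strength $\alpha$, we prove matching upper and lower bounds on the weak-coupling exponent of the ground-state energy. The binding energy per particle is $\exp[-16\pi(1/g-1/U)/(m^2\alpha)]$ to leading order in the exponent, while any fixed number of particles binds only with the two-body exponent $-16\pi/(m^2\alpha g)$. Thus, for every ratio $U/g>1$, a dilute gas of pairs lies above a self-bound liquid that is exponentially more strongly bound. We also obtain the density scale of this liquid and the ratio $(U/g)^2$ of its unlike-spin and like-spin contacts. For a Rashba SOC, there is no binding on any such exponential scale. The lower bounds rest on an operator form of the renormalization group that holds for all particle numbers and assumes no condensation.
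\end{abstract}

\maketitle

\section{Introduction}

Whether bosons can condense in pairs, as fermions do, is mainly a question of stability. An attraction that binds two bosons usually binds many of them more strongly, and the paired states of a spinless gas are unstable over much of their parameter range~\cite{nozieres,jeon,basu}. A SOC with degenerate minima seems to offer a way out. It enhances the low-energy density of states, so that an arbitrarily weak attraction in one spin channel produces dimers, while a repulsion in another channel opposes the collapse. Li and Yin~\cite{li} developed this idea for a Rashba SOC, and Luo and Yin~\cite{luo} for a Weyl SOC. Iskin~\cite{iskin} treated inter-component pairing for a general SOC. He found that a YZ SOC binds dimers at any coupling and extends the paired phase to low temperatures, whereas a Rashba SOC does not. These many-body theories work at the mean-field or Gaussian level, and Ref.~\cite{iskin} explicitly assumes that the paired state wins against its competitors.

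Two other lines of work suggest a competitor. First, for a ring of minima in three dimensions, only the interaction between opposite momenta is renormalized logarithmically~\cite{yang,glg,ozawa}. For repulsive interactions this favors the stripe condensate~\cite{wang,glg}. Second, quantum fluctuations can turn a Bose mixture into a self-bound liquid~\cite{petrov}. In three dimensions the liquids found so far, including those with a Raman SOC~\cite{sanchez,xiong,cui}, lie on the collapsing side of mean-field theory. In two dimensions Petrov and Astrakharchik~\cite{pa} predicted an exponentially dilute liquid on the stable side as well, which was later described by a pairing theory~\cite{hu}.

Here we test the assumption of Ref.~\cite{iskin} against the full Hamiltonian, at weak coupling and zero temperature. We show that it fails for a YZ SOC, and we determine the exponent of the true ground-state energy. In a stripe condensate with spins along $\pm z$, unlike spins collide with zero total momentum and like spins with total momentum $\pm2m\alpha$. The attraction therefore grows at low energies while the repulsion does not, and the system binds when the two become equal. A variational state turns this picture into an upper bound. Most of our work goes into proving that no other state gives a better exponent.

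\section{Three-dimensional spin-$\frac12$ Bose gas with a ring of minima}

We consider $H=H_0+\int d^3x\,V(\psi(\mathbf x))$ in free space, with $H_0=\int d^3x\,\psi^\dagger h\psi$ and
\begin{align}
h(\mathbf k)&=\frac{k^2}{2m}+\mathbf S_{\mathbf k}\cdot\boldsymbol\sigma+\frac{m\alpha^2}{2}\ge0,\\
V(\psi)&=\frac U2\sum_{a=\uparrow,\downarrow}\psi_a^\dagger\psi_a^\dagger\psi_a\psi_a-g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow .
\end{align}
The SOC field is $\mathbf S_{\mathbf k}=\alpha(0,k_y,k_z)$ in the YZ case and $\alpha(k_x,k_y,0)$ in the Rashba case. The contact interactions are regularized by keeping only momenta $k\le k_c$, with any fixed $k_c\ge3m\alpha$. We set $\hbar=m=\alpha=1$, and take
\[
U=\lambda\bar U,\qquad g=\lambda\bar g,\qquad \bar U>\bar g>0\ \text{fixed},\qquad\lambda\to0^+ .
\]
A classical spinor $f$ has $V(f)\ge(U-g)|f|^4/4$, so the gas is stable at the mean-field level.

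Let $E_N$ be the bottom of the $N$-boson spectrum. Separating two clusters gives $E_{N+N'}\le E_N+E_{N'}$. Hence the energy per particle of bulk matter is $e=\lim_N E_N/N=\inf_NE_N/N$, and $H\ge eN$. Since $E_1=0$, we have $e\le0$.

\begin{theorem}
For a YZ SOC,
\begin{align}
\lim_{\lambda\to0}\lambda\ln|e|&=-T_*,\qquad T_*=16\pi\Big(\frac1{\bar g}-\frac1{\bar U}\Big),\label{bulk}\\
\lim_{\lambda\to0}\lambda\ln|E_N|&=-\frac{16\pi}{\bar g}\qquad\text{for each fixed }N\ge2.\label{few}
\end{align}
For a Rashba SOC, $|e|=O(e^{-T/\lambda})$ for every $T>0$.
\end{theorem}

To leading order, $g=4\pi|a_s|/m$ and $U=4\pi a_U/m$ in terms of the vacuum scattering lengths $a_s<0$ and $a_U>|a_s|$. With units restored, Eq.~(\ref{bulk}) reads
\begin{equation}
e=-m\alpha^2\exp\Big[-\frac{4+o(1)}{m\alpha}\Big(\frac1{|a_s|}-\frac1{a_U}\Big)\Big].
\end{equation}
Equation~(\ref{few}) has the exponent $-4/(m\alpha|a_s|)$ of the dimer of Ref.~\cite{iskin}. The bulk binding exceeds that of a dimer gas, or of a gas of clusters of any fixed size, by the factor $\exp[(4+o(1))/(m\alpha a_U)]$. It is in this sense that we call the ground state a self-bound liquid.

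Until Sec.~\ref{rashba} we treat the YZ case. A spin rotation about $z$ replaces $\sigma_y$ by $\sigma_x$ and leaves $V$ unchanged. Writing $(k_z,k_y)=-k_\perp(\cos\theta,\sin\theta)$, the lower band has
\[
\epsilon=\tfrac12[(k_\perp-1)^2+k_x^2],\qquad w_\theta=(\cos\tfrac\theta2,\ \sin\tfrac\theta2)^{T}
\]
as its energy and spinor. The upper band starts at $\epsilon=1/2$. Below this energy, for functions of $\epsilon$ and $\theta$,
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}=D\int d\epsilon\int\frac{d\theta}{2\pi},\qquad D=\frac1{2\pi}.\label{dos}
\end{equation}
Throughout, $c$ and $C$ are positive constants that do not depend on $\lambda$.

\section{Variational theory for the inter-component pairing}

Both of our trial states pair the lower-band modes $\pm\mathbf k$ with $E<\epsilon<1/2$. We let $J=\ln(1/2E)/(16\pi)$.

\subsection{Binding energy of two particles}

Take the symmetric relative wave function $(\cos\theta/2\epsilon)\,w_\theta\otimes w_{\theta+\pi}$ at zero total momentum. By Eq.~(\ref{dos}), its squared norm is at most $1/(16\pi E)$ and its kinetic energy is $2J$. At contact, its $\uparrow\downarrow$ and $\downarrow\uparrow$ amplitudes equal $J$ and its like-spin amplitudes vanish. The interaction energy is therefore $-2gJ^2$. Choosing $J=1/g+1$ gives
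\[
E_N\le E_2\le-32\pi E=-c\,e^{-16\pi/g},
\]
which is one half of Eq.~(\ref{few}).

\subsection{Binding energy of a stripe condensate dressed with pairs}

Next take a Gaussian state with the condensate
\[
\langle\psi_\uparrow\rangle=\sqrt{n/2}\,e^{-iz},\qquad\langle\psi_\downarrow\rangle=\sqrt{n/2}\,e^{iz},
\]
which has no kinetic energy. The paired modes are squeezed, with occupation $n_{\mathbf k}=(\Delta\cos\theta/2\epsilon)^2$ and anomalous average $\mathrm{sgn}(\cos\theta)\sqrt{n_{\mathbf k}(1+n_{\mathbf k})}\,w_\theta\otimes w_{\theta+\pi}$.

The kinetic energy density is $\Delta^2J$. The depletion is equally shared by the two spins and obeys $n'\le\Delta^2/(16\pi E)$. The fluctuation part of $\langle\psi_\uparrow\psi_\downarrow\rangle$ is
\[
A=\int\frac{d^3k}{(2\pi)^3}\frac{|\cos\theta|}2\sqrt{n_{\mathbf k}(1+n_{\mathbf k})}\ \ge\ \Delta J .
\]
The fluctuation parts of $\langle\psi_a\psi_a\rangle$ and $\langle\psi_\uparrow^\dagger\psi_\downarrow\rangle$ are odd in $\theta$ and vanish. Wick's theorem then gives the exact energy density
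\begin{equation}
\mathcal E=\Delta^2J+U\Big(\frac{n^2}4+nn'+\frac{n'^2}2\Big)-g\Big[\Big(\frac n2+A\Big)^2+\frac{nn'}2+\frac{n'^2}4\Big].
\end{equation}
With $g_J=g/(1-gJ)$ and $\Delta=g_Jn/2$, this becomes
\begin{equation}
\mathcal E\le\tfrac14(U-g_J)n^2+U(nn'+n'^2/2).
\end{equation}

We choose $J=1/g-1/U+1/(8\pi)$ and $n=E/U$. Then $g_J-U=Ug_J/(8\pi)$ and $n'\le g_J^2n/(64\pi U)$, so that $\mathcal E\le-[1+O(\lambda)]U^2n^2/(64\pi)$.

To obtain a state with finitely many particles, attenuate the field by a slowly varying, band-limited window with values in $[0,1]$ that approximates the indicator of a large cube. This multiplies each argument of the normal-ordered correlation functions by the window. It changes the energy and particle number of the cube only by subextensive terms. Thus $e\le\mathcal E/(n+n')$, or
\begin{equation}
e\le-c\,U\exp[-16\pi(1/g-1/U)],\label{upper}
\end{equation}
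which is one half of Eq.~(\ref{bulk}).

\section{Fluctuations to all orders}

We now prove
\begin{equation}
H\ge-Ce^{-T/\lambda}N\qquad\text{for every }T<T_*\text{ and small }\lambda.\label{lower}
\end{equation}
We write $H$ as an integral of local operators, each involving finitely many modes at every scale, and renormalize each of them separately. The flow equation is in the spirit of Polchinski's~\cite{polchinski}, and we complete a square as is done for the dilute Bose gas~\cite{fs}. What makes the argument uniform in $N$ is a truncation in the local particle number.

\subsection{Operator inequality for the running coupling}

Let $\mathcal K$ be a finite-dimensional Hilbert space, and let $M$ be Hermitian on the symmetric part of $\mathcal K\otimes\mathcal K$. For a $\mathcal K$-valued annihilation operator $v$, put $M[v]=\frac12\sum M_{ij,kl}v_i^\dagger v_j^\dagger v_kv_l$. We call $M$ \emph{stable} if $\langle f\otimes f,Mf\otimes f\rangle>0$ for all $f\ne0$. For stable $M$ and orthonormal modes $b$ with number operator $\hat n$,
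\begin{equation}
M[b]\ge c\hat n^2-C(\hat n+1).\label{finetti}
\end{equation}
This is a form of the finite-dimensional de Finetti theorem~\cite{ckmr}. It holds because a nonnegative polynomial gives a nonnegative operator when it is anti-normally ordered, and reordering a quartic term costs $O(\hat n+1)$. By orthonormalizing, it also gives $M[v]\ge v^\dagger v-C$ for any fixed set of modes $v$.

\begin{lemma}
Let $\nu>0$ be a matrix on $\mathcal K$, and let $v(s)$, $s\ge0$, be annihilation operators with $[v_i(s),v_j^\dagger(s')]=\nu_{ij}/(s+s'+1)$. Let $M_t$, $0\le t\le T$, be a continuously differentiable family of stable operators, independent of $\lambda$, such that
\begin{equation}
-\dot M_t\ge\tfrac12M_t(1\otimes\nu)M_t.\label{riccati}
\end{equation}
For small $\lambda$ there is a number-conserving operator $W_0$, built from $v(0)$, with $\|W_0\|\le C\lambda$, $W_0\le\lambda M_0[v(0)]$ and
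\begin{equation}
\tau+W_0\ge-Ce^{-T/\lambda}v^\dagger(S)v(S),\qquad\tau=2\int_0^\infty v'^\dagger v'\,ds.\label{flow}
\end{equation}
Here $v'=dv/ds$ and $2S+1=e^{T/\lambda}$. The constant and the threshold for $\lambda$ depend only on $\nu$ and the family $M_t$. On states with at most a fixed number of particles, stability is not needed.
\end{lemma}

\emph{Proof.} Put $\sigma=s+1/2$ and $t=\lambda\ln2\sigma$. The modes $b=\sqrt{2\sigma}\,\nu^{-1/2}v$ are orthonormal, and $M_t[v]=\sigma^{-2}\tilde M_t[b]$ with $\tilde M_t=\frac14(\nu^{1/2})^{\otimes2}M_t(\nu^{1/2})^{\otimes2}$. Define $W(s)=\sigma^{-2}R$ and $W_0=W(0)$, where
\begin{equation}
R=\mathbf 1(\hat n\le n_1)\big\{\lambda\tilde M_t[b]-C_1\lambda^2\hat n(\hat n-1)(\hat n-2)\big\}.
\end{equation}
By Eq.~(\ref{finetti}), we can fix $n_1\ge3$ so that $\tilde M_t[b]\ge1$ whenever $\hat n\ge n_1$, for all $t\le T$. In particular, $W_0\le\lambda M_0[v(0)]$.

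Write $W$ in normal order and use $b'=\sqrt{2\sigma}\,\nu^{-1/2}v'+b/2\sigma$. This gives
\[
\frac{dW}{ds}=\sigma^{-3}(\lambda\dot R-2R+\mathcal LR)+v'^\dagger\mathcal A+\mathcal A^\dagger v',
\]
where $\mathcal A=\sqrt{2\sigma}\,\nu^{-1/2}[b,W]$, $\mathcal LR=\sum_ib_i^\dagger[b_i,R]$, and the dot is taken at fixed $b$. Since $2v'^\dagger v'-v'^\dagger\mathcal A-\mathcal A^\dagger v'\ge-\mathcal A^\dagger\mathcal A/2$, we have $2v'^\dagger v'\ge dW/ds$ provided that
\begin{equation}
(2-\mathcal L)R-\lambda\dot R-\sum_{ij}[b_i,R]^\dagger(\nu^{-1})_{ij}[b_j,R]\ge0.\label{hj}
\end{equation}
The left side commutes with $\hat n$, and $\mathcal L$ multiplies a normal-ordered $k$-body term by $k$. We check each sector.

(i) For $\hat n\le1$ and $\hat n\ge n_1+2$, every term vanishes.

(ii) For $\hat n=2$, the condition is $-\dot{\tilde M}\ge2\tilde M(\nu^{-1}\otimes1)\tilde M$, which is Eq.~(\ref{riccati}).

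(iii) For $3\le\hat n\le n_1$, we have $(2-\mathcal L)R\ge6C_1\lambda^2$. The other terms are bounded by $C\lambda^2+C(\lambda+C_1\lambda^2)^2$, with $C$ independent of $C_1$. The condition holds if we take $C_1$ large and then $\lambda$ small.

(iv) For $\hat n=n_1+1$, we have $R=0$ and $[b_i,R]=-Rb_i$. The left side is at least $\sum_ib_i^\dagger(R-\|\nu^{-1}\|R^2)b_i$. This is nonnegative because $0\le R\le C\lambda$ in the sector $\hat n=n_1$.

Integrating from $0$ to $S$ gives $\tau+W_0\ge W(S)\ge-C\lambda\sigma^{-2}\hat n$, which implies Eq.~(\ref{flow}). If there are at most $N$ particles, take $n_1\ge N$. Case (iv) then never occurs and stability is not used. $\square$

We apply the lemma to finitely many linear functionals $v(s)$ of the field $e^{-sh}\psi$. The identity $2\int_0^\infty h^2e^{-2sh}ds=h$ gives
\begin{equation}
H_0=2\int d^3x\int_0^\infty ds\,|\partial_se^{-sh}\psi(\mathbf x)|^2,\label{heat}
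\end{equation}
where $|f|^2=f^\dagger f$. The commutator of such functionals is $\int e^{-(s+s')\epsilon}\varrho(\epsilon)d\epsilon$, with a matrix-valued density of states $\varrho$.

It is enough that $\varrho(\epsilon)\le\nu e^{-\epsilon}$. Indeed, we may add to $v(s)$ an independent auxiliary field whose density of states is $\nu e^{-\epsilon}-\varrho(\epsilon)$. The sum has the commutator required in the lemma. If the auxiliary field is in its vacuum, all normal-ordered expectation values are unchanged.

\subsection{Bound on the density correlations}

Let $\rho=\psi^\dagger\psi$ and $I(\mathbf y)=\int d^3x:\!\rho(\mathbf x)\rho(\mathbf x+\mathbf y)\!:$. We claim that for any $T>0$ and all sufficiently small $\omega>0$,
\begin{equation}
\omega H_0+\omega^2\!\int\!V\ \ge\ c\,\omega^2\lambda I(\mathbf y)-Ce^{-T/\lambda}N\label{crude}
\end{equation}
for small $\lambda$, uniformly in $\mathbf y$.

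To see this, take for $v(s)$ the four components of $e^{-sh}\psi$ at $\mathbf x$ and $\mathbf x+\mathbf y$. The density of states is bounded and compactly supported, so we can take $\nu=C\cdot1$ for all $\mathbf y$. Define $M$ by
\[
\lambda M[v]=V(\psi(\mathbf x))+V(\psi(\mathbf x+\mathbf y))-2c\lambda:\!\rho(\mathbf x)\rho(\mathbf x+\mathbf y)\!: .
\]
It is stable for small $c$, because $U>g$. The family $M_t=\omega M-2\|\nu\|\|M\|^2\omega^2t$ is stable and satisfies Eq.~(\ref{riccati}) when $\omega T$ is small. Integrating Eq.~(\ref{flow}) over $\mathbf x$ and using Eq.~(\ref{heat}) proves the claim.

\subsection{Reduction to a local problem}

To get the sharp exponent, the local problem must resolve the total momentum of a pair. Given $T$, we fix in this order small numbers $\eta$, $\omega\le\eta$, $q_0$ and $\delta$, a large integer $\ell$, and a small energy $E_0<\delta^2/8$. The limit $\lambda\to0$ is taken last.

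Let $F=\{0,\dots,\ell-1\}^2$ be a set of points in the $yz$ plane, viewed as a discrete torus. Averages $\langle\cdot\rangle_F$ and norms $\|\cdot\|_p$ use the normalized counting measure on $F$, with $\|\cdot\|=\|\cdot\|_2$. Let $\mathcal K$ be spanned by the lower-band waves $e^{i\mathbf p\cdot\mathbf y}w_{\mathbf p}$ on this torus with $\big||\mathbf p|-1\big|<\delta$. Define the multiplier
\[
P(\mathbf p)=\zeta\big((|\mathbf p|-1)/\delta\big)\,w_{\mathbf p}w_{\mathbf p}^T,
\]
where $0\le\zeta\le1$ is smooth, is supported in $(-1,1)$, and equals $1$ on $[-\frac12,\frac12]$. Extended with period $2\pi$, it is a convolution with a rapidly decaying kernel $\hat P(\mathbf z)$, $\mathbf z\in\mathbb Z^2$. We write $P$ for this convolution on the torus and $P_\infty$ for the same convolution in free space.

Finally, let $\chi(\mathbf y)=\chi_0(\mathbf y/\ell)$. Here $0\le\chi_0\le1$ is Lipschitz, vanishes on the boundary of the unit square, and has $\int\chi_0^4>1-\eta$.

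Split $\psi=\psi^-+\psi^+$ into modes with energies below and above $E_0$. For each $\mathbf x$, we regard fields as functions of $\mathbf y\in F$ through their values at $\mathbf x+\mathbf y$, and define
\begin{align*}
u&=\chi\psi,& v(s)&=P\chi e^{-sh}\psi^-,\\
r&=P\chi\psi-\chi P_\infty\psi,&\xi&=\chi(1-P_\infty)\psi^++P\chi\psi^+ .
\end{align*}
Since $P_\infty\psi^-=\psi^-$, we have $u=v+\xi-r$ with $v=v(0)$. The auxiliary field is added to both $u$ and $v$, which preserves this relation.

The field $\xi$ contains only modes above $E_0$, and $P\chi$ is a contraction. Equation~(\ref{heat}) therefore gives, for some $c_0>0$ and with the auxiliary fields in their vacuum,
\begin{equation}
H_0\ge\int d^3x\,\big(\tau+c_0\|\xi\|^2\big).\label{kin}
\end{equation}

The field $r$ is small. The coefficient of $\hat P(\mathbf z)$ in $r(\mathbf y)$ contains $\chi(\mathbf y+\mathbf z)-\chi(\mathbf y)$ if $\mathbf y+\mathbf z\in F$. Otherwise it contains two values of $\chi$ within a distance $|\mathbf z|$ of the boundary. Hence $r(\mathbf y)$ is a combination of point values of $\psi$ whose coefficients have norms summing to at most
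\[
\beta=\frac{C}{\ell}\sum_{\mathbf z}|\mathbf z|\,|\hat P(\mathbf z)|\ \longrightarrow\ 0\qquad(\ell\to\infty).
\]

Put $\gamma=(1+\omega)/\langle\chi^4\rangle_F=1+O(\eta)$. We apply the Cauchy-Schwarz inequality to $u\otimes u=v\otimes v+(u\otimes u-v\otimes v)$ at each point of $F$, and obtain
\begin{equation}
\gamma\langle V(u)\rangle_F+Z+C\lambda\,\mathcal N\|\xi\|^2\ \ge\ \lambda M_0[v].\label{cs}
\end{equation}
Here $\mathcal N$ counts the particles in the finite-dimensional span of the modes $u$, $r$ and $\xi$, and
\begin{align*}
\lambda M_0[v]&=\gamma\langle V(v)\rangle_F-\tfrac12\eta\lambda\langle:\!|v|^4\!:\rangle_F,\\
Z&=C_\eta\lambda\big\langle:\!|r|^2(|u|^2+|r|^2)\!:\big\rangle_F\ge0,
\end{align*}
with $C_\eta$ independent of $\ell$.

A second use of the Cauchy-Schwarz inequality bounds $\int Z\,d^3x$ by $2C_\eta\lambda\beta^2$ times an average of the operators $I(\mathbf y)$. For large $\ell$, it is therefore dominated by the first term on the right of Eq.~(\ref{crude}). We combine this fact and Eq.~(\ref{kin}) with the exact decomposition
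\[
H=\Big[\omega H_0+\omega^2\!\int\!V\Big]+(1-\omega)\Big[H_0+\gamma\!\int\!d^3x\,\langle V(u)\rangle_F\Big].
\]
The result is
\begin{align}
H&\ge(1-\omega)\int d^3x\,(\tau+H_{\rm loc})-Ce^{-T/\lambda}N,\label{local}\\
H_{\rm loc}&=\gamma\langle V(u)\rangle_F+Z+c_0\|\xi\|^2.\nonumber
\end{align}

Suppose that $M_0$ extends to a family $M_t$ to which Lemma 1 applies. Then $H_{\rm loc}\ge W_0$. To see this, note that both operators commute with $\mathcal N$. Equation~(\ref{finetti}), applied separately to $u$ and $r$, gives
\[
H_{\rm loc}\ge\lambda\big(\|u\|^2+\|r\|^2+\|\xi\|^2-C\big)\ge\lambda(c\,\mathcal N-C).
\]
This exceeds $\|W_0\|$ when $\mathcal N>N_1$, for some $N_1$ independent of $\lambda$. When $\mathcal N\le N_1$ and $\lambda$ is small, Eq.~(\ref{cs}) gives $H_{\rm loc}\ge\lambda M_0[v]\ge W_0$.

We now insert Eq.~(\ref{flow}) into Eq.~(\ref{local}) and use $\int\|v(S)\|^2d^3x\le N$. This yields Eq.~(\ref{lower}). It remains to construct $M_t$, which is a two-body problem, and to check its stability, which is a classical one.

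\subsection{Running coupling on the ring}

Let $B$ map a symmetric two-particle function in $\mathcal K\otimes\mathcal K$ to its values at coincident points. These values form a symmetric $2\times2$ matrix $\Phi(\mathbf y)$, which we measure in the Hilbert-Schmidt norm. Then $M_0=B^\dagger\Gamma_0B$, where $\Gamma_0$ multiplies the diagonal entries of $\Phi$ by $\gamma\bar U-\eta$ and the off-diagonal ones by $-\gamma\bar g-\eta$.

The density of states of $v(s)$ vanishes above $E_0$ and is continuous at $\epsilon=0$, where
\[
\varrho(0)=D\int\frac{d\theta}{2\pi}|f_\theta\rangle\langle f_\theta|,\qquad f_\theta=P\chi e^{i\mathbf k_\theta\cdot\mathbf y}w_\theta,
\]
and $\mathbf k_\theta$ lies on the ring. By decreasing $E_0$, we can take $\nu=\varrho(0)+\eta'$ with $\eta'>0$ as small as we like. We claim that
\begin{equation}
\tfrac12B(1\otimes\nu)B^\dagger\le\Pi(\mathbf q)\equiv\frac{\mathbf 1(|\mathbf q|<q_0)}{16\pi}+\eta,\label{bubble}
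\end{equation}
where $\mathbf q$ is the momentum of $\Phi$.

The term $\eta'$ is negligible. The expectation value of the remaining part of the left side is
\[
\frac D2\int\frac{d\theta}{2\pi}\,\big\|\mathbf 1_{\mathcal K}(\Phi f_\theta^*)\big\|^2,
\]
where $\mathbf 1_{\mathcal K}$ projects onto $\mathcal K$. The estimate on $r$ shows that $f_\theta=\chi e^{i\mathbf k_\theta\cdot\mathbf y}w_\theta+O(\beta)$ uniformly on $F$.

Round $\mathbf k_\theta$ to the nearest torus momentum $\tilde{\mathbf k}$. The factor $\chi e^{-i(\mathbf k_\theta-\tilde{\mathbf k})\cdot\mathbf y}$ has modulus at most one and Lipschitz constant $O(1/\ell)$ on the torus. We bound $\mathbf 1_{\mathcal K}$ by the square of the multiplier $P$ with $\delta$ replaced by $2\delta$, and commute this factor through it. Up to an error $o(1)\|\Phi\|^2$ as $\ell\to\infty$, Plancherel's theorem then gives
\[
\|\mathbf 1_{\mathcal K}(\Phi f_\theta^*)\|^2\le\sum_{\mathbf q}\mathbf 1\Big(\big||\mathbf q-\mathbf k_\theta|-1\big|<3\delta\Big)\,\big|w^T_{\mathbf q-\tilde{\mathbf k}}\hat\Phi_{\mathbf q}w_\theta\big|^2 .
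\]
There is no aliasing, since only $|\mathbf q|<2+3\delta<\pi$ contributes.

For $|\mathbf q|\ge q_0$, the allowed angles have measure $O(\sqrt{\delta/q_0})$. For $|\mathbf q|<q_0$, the first spinor is $\pm w_{\theta+\pi}+O(q_0+1/\ell)$, and
\[
\int\frac{d\theta}{2\pi}|w_{\theta+\pi}^T\hat\Phi w_\theta|^2=\frac{|\hat\Phi_{\uparrow\downarrow}|^2}2+\frac{|\hat\Phi_{\uparrow\uparrow}-\hat\Phi_{\downarrow\downarrow}|^2}8\le\frac{|\hat\Phi|^2}4 .
\]
Since $D/8=1/(16\pi)$, this proves Eq.~(\ref{bubble}).

We can now solve Eq.~(\ref{riccati}) by setting
\[
M_t=B^\dagger\Gamma_tB,\qquad\Gamma_t=[\Gamma_0^{-1}+t\,\Pi(\mathbf q)]^{-1}.
\]
Indeed, $-\dot\Gamma_t=\Gamma_t\Pi\Gamma_t$. For any $T<16\pi/\bar g$ and small $\eta$, this solution exists up to $t=T$. Up to $O(\eta)$, its couplings are $\bar U$ and $-\bar g$ for $|\mathbf q|\ge q_0$. For $|\mathbf q|<q_0$ they are $U_t$ and $-g_t$, where
\begin{equation}
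\frac1{U_t}=\frac1{\bar U}+\frac t{16\pi},\qquad\frac1{g_t}=\frac1{\bar g}-\frac t{16\pi}.\label{running}
\end{equation}

At fixed $N$, stability is not required, and we may take $N_1=N$ in the preceding subsection. We conclude that $E_N\ge-C_Ne^{-T/\lambda}$ for every $T<16\pi/\bar g$. This completes the proof of Eq.~(\ref{few}).

\subsection{Stability of the renormalized interaction}

Let $f\in\mathcal K$, and let the subscripts $<$ and $>$ select the Fourier components with $|\mathbf q|<q_0$ and $|\mathbf q|\ge q_0$. Define
\[
X_{\lessgtr}=\tfrac12\sum_a\|(f_a^2)_{\lessgtr}\|^2,\qquad Y_{\lessgtr}=\|(f_\uparrow f_\downarrow)_{\lessgtr}\|^2,
\]
with $X=X_<+X_>$ and $Y=Y_<+Y_>$. Pointwise inequalities give $Y\le X$ and $\|f\|_4^4\le4X$. The ring geometry gives one more relation.

\begin{lemma}
If $q_0$ and then $\delta$ are small enough, then $Y_<\le X_>+2\eta X$ for all $\ell$ and all $f\in\mathcal K$.
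\end{lemma}

Granting this, we have
\begin{align*}
\tfrac12\langle f\otimes f,M_tf\otimes f\rangle&=\bar UX_>+U_tX_<-\bar gY_>-g_tY_<+O(\eta)X\\
&=\bar g(X-Y)+(\bar U-\bar g)X_>+(U_t-\bar g)X_<-(g_t-\bar g)Y_<+O(\eta)X\\
&\ge(\bar U-g_t)X_>+(U_t-\bar g)X_<-O(\eta)X .
\end{align*}
By Eq.~(\ref{running}), both $\bar U-g_t$ and $U_t-\bar g$ are positive exactly when $t<T_*$. For $T<T_*$ and small $\eta$, the family $M_t$ is therefore stable. This proves Eq.~(\ref{lower}) and, together with Eq.~(\ref{upper}), Eq.~(\ref{bulk}).

\emph{Proof of Lemma 2.} We use the fact that two points on a circle are determined by their sum unless they are antipodal, as in the $L^4$ theory of Fourier multipliers on the circle~\cite{fefferman}. For a matrix $\Sigma(\mathbf p,\mathbf p')$ that is smooth near the ring, let
\[
\mathcal T_\Sigma=\sum_{\mathbf p\mathbf p'}\hat f_{\mathbf p}^T\Sigma(\mathbf p,\mathbf p')\hat f_{\mathbf p'}e^{i(\mathbf p+\mathbf p')\cdot\mathbf y}.
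\]
Cut $\Sigma$ off smoothly and expand it in a Fourier series. This writes $\mathcal T_\Sigma$ as an absolutely convergent sum of products of translates of $f$. H\"older's inequality gives $\|\mathcal T_\Sigma\|\le C_\Sigma\|f\|_4^2$, uniformly in $\ell$. We need two refinements.

(a) If $\Sigma$ vanishes for $\mathbf p'=-\mathbf p$, then $\Sigma=(\mathbf p+\mathbf p')\cdot\boldsymbol\Sigma_1$ with $\boldsymbol\Sigma_1$ smooth. Hence $\|(\mathcal T_\Sigma)_<\|\le C_\Sigma q_0\|f\|_4^2$.

(b) If $\Sigma$ vanishes for $|\mathbf p|=|\mathbf p'|=1$, then $\Sigma=(|\mathbf p|-1)\Sigma_2+(|\mathbf p'|-1)\Sigma_3$ with $\Sigma_{2,3}$ smooth. On $\mathcal K$, the factor $|\mathbf p|-1$ can be replaced by $G=(|\mathbf p|-1)\zeta((|\mathbf p|-1)/2\delta)$. Its kernel obeys $\sum_{\mathbf z}|\hat G(\mathbf z)|\le C\|G\|_{L^2}^{1/2}\|G\|_{H^2}^{1/2}=O(\delta^{1/2})$. Hence $\|\mathcal T_\Sigma\|\le C_\Sigma\delta^{1/2}\|f\|_4^2$.

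Now let $Q=(\cos^2\theta+\eta\sin^2\theta)^{1/2}$, and define $\varphi>0$ by
\[
\varphi(\theta)^2=\frac{Q+\cos\theta}{1+\cos\theta}=\eta\,\frac{1-\cos\theta}{Q-\cos\theta}.
\]
This function is analytic and periodic, and it satisfies $\varphi\le1$ and
\begin{align}
\varphi(\theta)\varphi(\theta+\pi)&=\sqrt\eta,\label{id1}\\
\varphi(\theta)^2\cos^2\tfrac\theta2-\varphi(\theta+\pi)^2\sin^2\tfrac\theta2&=\cos\theta.\label{id2}
\end{align}
Obtain $f_1$ from $f_\uparrow$ with the Fourier multiplier $\varphi(\theta)$, and $f_2$ from $f_\downarrow$ with the multiplier $\varphi(\theta+\pi)$.

Insert $\hat f_{\mathbf p}=w_{\mathbf p}w_{\mathbf p}^T\hat f_{\mathbf p}$ and symmetrize in $\mathbf p$ and $\mathbf p'$. By Eq.~(\ref{id2}), the symbol of $f_1f_2-f_\uparrow f_\downarrow$ vanishes for $\mathbf p'=-\mathbf p$. By Eq.~(\ref{id1}), so do the symbols of $f_1^2-\sqrt\eta f_\uparrow^2$ and $f_2^2-\sqrt\eta f_\downarrow^2$. Estimate (a) applies to all three.

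For $|\mathbf p|=|\mathbf p'|=1$ and $\mathbf q=\mathbf p+\mathbf p'\ne0$, the two angles are $\theta_{\mathbf q}\pm\vartheta$, with $\cos\vartheta=|\mathbf q|/2$. The product $\varphi(\theta_{\mathbf q}+\vartheta)\varphi(\theta_{\mathbf q}-\vartheta)$ is even and analytic in $\vartheta$. It is thus a function $\mu(\mathbf q)\le1$ that is smooth for $0<|\mathbf q|\le2$ and extends smoothly beyond $|\mathbf q|=2$. We apply (b) to $\varphi(\theta)\varphi(\theta')-\mu(\mathbf p+\mathbf p')$, multiplied by a smooth function of $\mathbf q$ that vanishes for $|\mathbf q|<q_0/2$ and equals one for $|\mathbf q|\ge q_0$. This gives
\[
\|(f_1^2)_>\|\le\|(f_\uparrow^2)_>\|+C_{q_0}\delta^{1/2}\|f\|_4^2,
\]
and likewise for $f_2$ and $f_\downarrow$. Collecting these estimates,
\[
Y_<\le\|f_1f_2\|^2+o(1)X\le\tfrac12\big(\|f_1^2\|^2+\|f_2^2\|^2\big)+o(1)X\le X_>+\eta X_<+o(1)X,
\]
where $o(1)\to0$ as $\delta\to0$ and then $q_0\to0$. $\square$

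\subsection{Comparison with a Rashba SOC}\label{rashba}

For a Rashba SOC we place $F$ in the $xy$ plane. The lower-band spinor is $w_\theta=(1,e^{i\theta})^T/\sqrt2$, and transposes of spinors in the projectors become adjoints. The reduction to a local problem is unchanged. The angular average leading to Eq.~(\ref{bubble}) becomes
\[
\int\frac{d\theta}{2\pi}|w_{\theta+\pi}^\dagger\hat\Phi w_\theta^*|^2=\tfrac14\big(|\hat\Phi_{\uparrow\uparrow}|^2+|\hat\Phi_{\downarrow\downarrow}|^2\big).
\]
The term $1/(16\pi)$ in $\Pi$ is thus needed only for the like-spin entries. For any $T$ and small $\eta$, the flow exists up to $t=T$, with $U_t$ as in Eq.~(\ref{running}) but with $g_t=\bar g$.

On $\mathcal K$ we have $\hat f_\downarrow=-(p_x+ip_y)\hat f_\uparrow/|\mathbf p|$. By estimate (b), $f_\uparrow f_\downarrow$ equals the multiplier $-(q_x+iq_y)/2$ applied to $f_\uparrow^2$, up to an error $O(\delta^{1/2})\|f\|_4^2$. The same holds with the conjugate multiplier and $f_\downarrow^2$. Hence $Y\le X_>+\eta X$ for small $q_0$ and $\delta$, and
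\[
\tfrac12\langle f\otimes f,M_tf\otimes f\rangle\ge(\bar U-\bar g)X_>+U_tX_<-O(\eta)X>0 .
\]
Equation~(\ref{lower}) therefore holds for every $T$. This completes the proof of Theorem 1.

\section{Density and contacts of the liquid}

Since Eq.~(\ref{bulk}) holds for all $\bar U>\bar g$, it also constrains the low-energy states for a YZ SOC. Consider any family of $N$-particle states, with $N$ depending on $\lambda$, such that $\langle H\rangle\le eN/2$. Define the contacts
\[
\mathcal X=\tfrac12\sum_a\int\langle\psi_a^\dagger\psi_a^\dagger\psi_a\psi_a\rangle,\qquad\mathcal Y=\int\langle\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\rangle .
\]
Then, as $\lambda\to0$,
\begin{equation}
\frac{\mathcal Y}{\mathcal X}\to\frac{U^2}{g^2},\qquad\lambda\ln\frac{\mathcal X}N\to-T_* .\label{contact}
\end{equation}

To prove this, shift the couplings by small fixed amounts $\delta\bar U$ and $\delta\bar g$, and let $e'$ be the new energy per particle. The variational principle gives
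\[
\lambda(\delta\bar U\,\mathcal X-\delta\bar g\,\mathcal Y)\ge(e'-e/2)N .
\]
If the shift increases $T_*$, then $e'/e\to0$ and the right side is positive. This happens for all small shifts along any direction with $\delta\bar U/\bar U^2>\delta\bar g/\bar g^2$. Taking both shifts positive, and then both negative, gives the first limit. For the second, $H_0\ge0$ implies $g\mathcal Y\ge|e|N/2$, while a shift of $\bar g$ alone gives $\lambda\,\delta\bar g\,\mathcal Y\le|e'|N$. We let $\lambda\to0$ and then $\delta\bar g\to0^+$.

The quantity $4\mathcal X/N$ measures the local density around an atom, and it reduces to $n$ in a pure stripe condensate. Equation~(\ref{contact}) shows that this density has the same exponent as the binding energy. It also distinguishes the liquid from a dilute gas of the zero-momentum dimers of Ref.~\cite{iskin}, whose like-spin contact vanishes by symmetry.

\section{Summary}

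We determined the weak-coupling exponent of the ground-state energy of a spin-$\frac12$ Bose gas with a YZ SOC, without any assumption on the form of the state. A fixed number of particles binds at the scale where the running attraction diverges. Bulk matter binds at the exponentially higher scale where this attraction first equals the unrenormalized repulsion. The dilute paired gas is therefore not the ground state at weak coupling, however large the fixed ratio $U/g$ is. A Rashba SOC leaves the inter-component attraction unrenormalized at this order and gives no binding on any such scale.

Our bounds fix the exponent but not the prefactor. A stripe condensate attains this exponent, but we have not proved stripe order in the exact ground state. The results also leave open whether a paired gas survives as a metastable state or at finite temperature, and they do not cover a Weyl SOC.

\end{document}
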